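\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{enumitem}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\poly}{\operatorname{poly}}
\DeclareMathOperator*{\avg}{avg}

\title{The Sample and Communication Complexity of Stationary Equilibrium\\ in Multi-Agent Reinforcement Learning}
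\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coarse correlated equilibrium of an $N$-player normal-form game can be learned to accuracy $\eps$ from polynomially many samples. Its stationary counterpart in discounted stochastic games, the stationary Markov coarse correlated equilibrium (MCCE), is hard to compute, but this says nothing about how much information is needed to find one. We determine that amount for every fixed discount factor. With two states and two actions per player, the number of samples required, and the number of bits that uncoupled players must exchange, is $2^{\Theta(\min\{N,\eps^{-2}\})}$ up to polynomial factors. The lower bound is unconditional: even with unlimited computation, no learning rule reaches a stationary MCCE in time polynomial in $N$ and $1/\eps$. At every fixed accuracy, however, polynomially many samples in $N$ suffice in every stochastic game. With $S$ states and $A$ actions per player, the worst-case cost is a polynomial times $\exp(\widetilde\Theta(\eps^{-3}))$, where the hidden factors are polylogarithmic in $S$, $A$ and $1/\eps$. A quasi-polynomial dependence on $S$ and $A$ is unavoidable. For the average player's deviation gain we find a threshold of order $N^{-1/2}$ between polynomial and exponential cost. We also show that a Markov Bayes coarse correlated equilibrium with exploration averages to an approximate MCCE for most players in every game with many players.
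\end{abstract}

\section{Introduction}
\label{sec:intro}

Coarse correlated equilibrium (CCE) is the standard target of multi-agent learning because it can be found without exploring the joint action space. If $N$ players have $A$ actions each, there are $A^N$ joint actions. No-regret learning finds an $\eps$-CCE after trying only $\poly(N,A,1/\eps)$ of them, whereas Nash equilibrium requires exponentially many. This exponential dependence on $N$ is called the curse of multiagents. In stochastic games it has been removed for equilibria that may depend on the history or on the date \citep{SMB22,JLWY24,DGZ23}.

In a discounted game, however, the direct analogue of CCE depends on the current state alone. This is the stationary Markov coarse correlated equilibrium (MCCE). \citet{DGZ23} prove that computing one is PPAD-hard. On this ground \citet{DL26} argue that reinforcement learning should not be expected to reach it. They introduce the weaker Markov Bayes coarse correlated equilibrium (MBCCE), which standard algorithms do reach, and they recover an approximate MCCE when every player has little influence on transitions.

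PPAD-hardness leaves the learning question open. It is conditional, and it limits only computation. The hard games have two players, so learners can estimate the entire model from polynomially many observations. With many players, the only general upper bound we know of comes from estimating all $SA^N$ rows of the model, and we know of no superpolynomial lower bound. We therefore ask: how much must the players observe, or tell each other, before they can play a stationary equilibrium?

Our first result is that a second state brings the curse back. With two states and two actions per player, finding a stationary $\eps$-MCCE takes
\[
2^{\Omega(\min\{N,\ \eps^{-2}\})}
\]
samples (Theorem~\ref{thm:two}). It takes as many bits of communication when each player knows her own payoff function and the transition law. The bound uses no complexity assumption. In the hard games each player moves the transition probabilities by only $O(\eps)$. Hence the approximation that \citet{DL26} obtain for such games is optimal, up to a constant factor, among all efficient learning rules.

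Our second result is that the exponent never needs to grow with $N$. In every stochastic game with $S$ states and a fixed discount factor,
\[
\poly(N,S,A,1/\eps)\cdot\exp\!\big(O(\eps^{-3}\log S\,\log A\,\log(A\log(2S)/\eps))\big)
\]
samples suffice (Theorem~\ref{thm:upper}). If the number of actions is bounded, the last factor improves to $S^{O(1/\eps^2)}$, which matches the two-state lower bound. If the number of states and the accuracy are fixed, the running time is also polynomial in $N$ and $A$. This separates stationary MCCE from Markov perfect equilibrium, which needs $2^{\Omega(N)}$ samples at constant accuracy even with one state \citep{Rub16}.

Our third result shows that both the cube and the product of logarithms in the general bound are needed. Some games require $\exp(\Omega(\eps^{-3}\log S\log A/\log(1/\eps)))$ samples (Theorem~\ref{thm:many}).

Finally, we study the deviation gain of the average player. With a bounded number of states, an average gain of $C/\sqrt N$ is attainable in polynomial time, while $c/\sqrt N$ requires $2^{\Omega(N)}$ samples (Theorem~\ref{thm:average}). For this criterion, the passage from MBCCE to MCCE needs no assumption on transitions (Proposition~\ref{prop:mbcce}).

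Section~\ref{sec:model} sets up the model. Section~\ref{sec:lower} gives the lower bounds and Section~\ref{sec:upper} gives the algorithm. Section~\ref{sec:average} treats the average player. Proofs are collected in the appendix.

\subsection{Motivating example}

The following game shows where the difficulty comes from and why the scale $N^{-1/2}$ appears.

\begin{example}
\label{ex:two}
There are two states and each player chooses $a_i\in\{-1,1\}$. State $0$ pays $u_i(a)$ and state $1$ pays nothing. The discount factor is $\gamma$. For a small $\alpha>0$ and a function $\theta$ with values in $[-1,1]$, let
\[
P(0\mid0,a)=\tfrac12+\alpha\theta(a),\qquad P(0\mid1,a)=\tfrac12 .
\]
Let $D_i$ be the difference between player $i$'s values at the two states. It is close to her expected payoff at state $0$. An MCCE is a law at state $0$ that is a CCE of the game with payoffs $u_i(a)+\gamma\alpha D_i\theta(a)$. In a normal-form game, a payoff term that depends only on the opponents' actions has no effect on incentives. Here its expectation enters $D_i$, so the equilibrium must solve an $N$-dimensional fixed-point problem.

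How much this matters depends on how many players can move $\theta$. Under parity, $\theta(a)=\prod_ia_i$, every player appears decisive. But if each action is independently replaced by a uniform one with probability $\delta$, no player can move the expectation of $\theta$ by more than $2(1-\delta)^{N-1}$. Ignoring the future then gives an $O(\log N/N)$-MCCE. Under majority, an influence of order $N^{-1/2}$ per player survives such noise. We show that this is enough to make the fixed-point problem hard, and that no transition law preserves more influence on average.
\end{example}

\subsection{Related Literature}

Three lines of work bear on our results.

\textbf{Learning and computation in stochastic games.}
\citet{SMB22}, \citet{JLWY24} and \citet{MB23} learn history-dependent CCE of finite-horizon games with polynomially many samples. \citet{DGZ23} and \citet{LCWC22} obtain Markov policies that depend on the date. For stationary policies, PPAD-hardness is due to \citet{DGZ23} and \citet{JMS23}, and \citet{FKPP26} extend it to a single controller. Those reductions spread a circuit over many states, and the resulting games have small tables. The relay players in our second construction resemble their gates. The closest unconditional bound is that of \citet{FGK23}. They show that exponentially many queries are needed to find a sparse mixture of product policies that resists history-dependent deviations. Their games have a finite horizon, and Markov CCE is efficiently learnable in them. \citet{ADFGSZ26} prove PPAD-hardness in many-player Markov games for a stronger notion, in which entire policies are recommended in advance. We restrict neither the support nor the representation of the equilibrium.

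\textbf{Query and communication complexity.}
\citet{HM10} use communication complexity to bound the convergence time of uncoupled dynamics. Approximate CCE needs few payoff queries \citep{GR16}. Approximate Nash equilibrium needs exponentially many queries \citep{Bab16,Rub16} and bits \citep{BR17}. These Nash lower bounds embed a Brouwer function in a game in which two groups of players imitate each other, and they rely on the independence of mixed strategies. We start from the two-party Brouwer problem of \citet{RW16}, whose randomized complexity was established by \citet{GKP21}. Our contribution is an embedding that survives arbitrary correlation.

\textbf{Pivotal players.}
That few independently randomizing players can influence a public signal goes back to \citet{FLP98} and \citet{AS00}. \citet{SW26} express it through mutual information to limit cooperation in large repeated games. Lemma~\ref{lem:influence} is this known inequality, which we put to algorithmic use. Our noisy update borrows two ideas from online learning. Exponential weights tolerate very noisy unbiased feedback, as in label-efficient prediction \citep{CLS05}. A bonus proportional to the variance gives a high-probability guarantee \citep{ACFS02}.

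\section{Model}
\label{sec:model}

\subsection{Stochastic game}

There are $N$ players, a state space $\cS$ of size $S\ge2$, and action sets $A_i$ of size at most $A$, where $A\ge2$. Put $\cA=\prod_iA_i$. At state $s$ the joint action $a$ pays $u_i(s,a)\in[0,1]$ to player $i$, and the next state has law $P(\cdot\mid s,a)$. Payoffs are discounted by $\gamma\in(0,1)$, and $H=(1-\gamma)^{-1}$.

A stationary joint-action law is a family $\sigma=(\sigma^s)_{s\in\cS}$ with $\sigma^s\in\Delta(\cA)$. Let $V_i^\sigma$ be player $i$'s discounted value, and let $Q_i^\sigma(s,a)=u_i(s,a)+\gamma\sum_{s'}P(s'\mid s,a)V_i^\sigma(s')$. For $\beta:\cS\to A_i$, let $V_i^{\beta,\sigma_{-i}}$ be her value when she uses $\beta$ and the others follow $\sigma$.

\begin{definition}[Stationary MCCE]
Player $i$'s gap is
\[
\Gap_i(\sigma)=(1-\gamma)\max_{s,\beta}\big(V_i^{\beta,\sigma_{-i}}(s)-V_i^\sigma(s)\big)_+ .
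\]
The law $\sigma$ is an \emph{$\eps$-MCCE} if $\max_i\Gap_i(\sigma)\le\eps$. Its \emph{average gap} is $N^{-1}\sum_i\Gap_i(\sigma)$.
\end{definition}

This notion of $\eps$-MCCE is the one used by \citet{DGZ23} and \citet{DL26}. We control the gap through the one-step gains
\[
g_i^\sigma(s,b)=\E_{a\sim\sigma^s}\big[Q_i^\sigma(s,(b,a_{-i}))-Q_i^\sigma(s,a)\big].
\]

\begin{lemma}[One-step gains]
\label{lem:onestep}
\emph{(i)} $\Gap_i(\sigma)\le\max_{s,b}g_i^\sigma(s,b)_+$.
\emph{(ii)} If $\max_bg_i^\sigma(s',b)\ge0$ for all $s'\ne s$, then $\max_bg_i^\sigma(s,b)\le H\Gap_i(\sigma)$.
\end{lemma}

\subsection{Information and feedback}

A \emph{sampling algorithm} repeatedly chooses a pair $(s,a)$ and observes all the payoffs $u_i(s,a)$ together with a draw from $P(\cdot\mid s,a)$. It then outputs a law $\sigma$. Its cost is the number of samples. Any payoff-based learning rule, continuing or episodic, can be simulated with one sample per stage.

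In an \emph{uncoupled protocol}, everyone knows $P$ and only player $i$ knows $u_i$. The players have private and public coins and broadcast bits. The output $\sigma$ is determined by the broadcasts and the public coins. The cost is the number of bits. Suppose each player follows a learning rule that uses her own payoff function and the history of states and joint actions. Then $T$ stages of play, with the empirical action frequencies as output, form a protocol of cost $NT\lceil\log_2A\rceil$.

In both models, costs are worst-case and success must have probability at least $2/3$ in every game of the class considered. Computation is free.

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, $x_+=\max\{x,0\}$, and $\avg$ for a uniform average. Logarithms are natural unless a base is shown. The Euclidean norm is $\|\cdot\|_2$, and $\|x\|=(\avg_jx_j^2)^{1/2}$ is its normalized version. Payoffs and transitions are extended multilinearly to mixed actions. The Hellinger distance $h(p,q)=\|\sqrt p-\sqrt q\|_2$ satisfies the standard inequalities
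\begin{equation}
\label{eq:hellinger}
\tfrac12\|p-q\|_1\le h(p,q),\qquad h(p,q)^2\le\min\{\|p-q\|_1,\ \mathrm{KL}(p\,\|\,q)\}.
\end{equation}

\section{Lower bounds for stationary MCCE}
\label{sec:lower}

We begin with the smallest games in which the state can matter.

\begin{theorem}[Two states]
\label{thm:two}
For every $\gamma\in(0,1)$ there are $c,C>0$ with the following property. Suppose $n=\min\{N,\eps^{-2}\}\ge C$. Every sampling algorithm and every uncoupled protocol that finds an $\eps$-MCCE in $N$-player games with two states and two actions per player has cost at least $2^{cn}$.

This holds for one known transition law. All its probabilities lie in $[1/4,3/4]$, and a change in one player's action moves them by at most $C\eps$.
\end{theorem}

At accuracy $N^{-1/2}$, then, every payoff-based learning rule needs $2^{\Omega(N)}$ stages in some game. So does the empirical play of any uncoupled dynamics. Slow mixing plays no part, since each state follows each state with probability at least $1/4$.

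\begin{remark}[Transition-aggregative games]
In the hard games the next-state law is a Lipschitz function of a signed sum of actions. They are transition-aggregative in the sense of \citet{DL26}, with individual influence $\lambda$ proportional to $\eps$. Proposition~9.5 of that paper shows that actor--critic and policy-gradient learners approach a $2\gamma H\lambda$-MCCE in such games. By Theorem~\ref{thm:two}, improving this by a large enough constant factor costs $2^{\Omega(\min\{N,\lambda^{-2}\})}$.
\end{remark}

With more states and actions the exponent grows from quadratic to cubic.

\begin{theorem}[Many states and actions]
\label{thm:many}
For every $\gamma\in(0,1)$ there are $c,C>0$ with the following property. Suppose $\eps\le c$, $A\ge\eps^{-3}$, $S\ge(\log A/\eps)^C$ and $N\ge(\log S\log A/\eps)^C$. Every sampling algorithm and every uncoupled protocol that finds an $\eps$-MCCE in $N$-player games with at most $S$ states and $A$ actions per player has cost at least
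\[
\exp\left(\frac{c\,\log S\,\log A}{\eps^3\log(1/\eps)}\right).
\]
\end{theorem}

Taking $S=A$ shows that even at a constant accuracy the cost is not polynomial in $N$, $S$ and $A$.

\textbf{Challenges and technical overview of the analysis.}
Both proofs embed a Lipschitz map $F$ of the cube $[-1,1]^d$ in a game. Players called \emph{reporters} jointly announce a point $x$. Other players are paid the coordinates of $F(x)$, so their continuation values record the vector $v=\E F(x)$. Players called \emph{auditors} bet on the sign of $v-x$. They receive the $v$ part of a bet through their effect on the transition, and they pay the $x$ part at once. The reporters take the other side of the bets and also bear a convex cost. When we add the deviation inequalities, the bets cancel whatever the correlation, and $\E\|x-v\|^2$ must be small. Thus $x$ is nearly deterministic and is an approximate fixed point.

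With two states, all $2d$ auditors must influence one transition probability at the same time. A clipped sum gives each of them influence of order $d^{-1/2}$, but a mediator could correlate them so that the sum is always clipped. We prevent this with a small congestion charge. Auditors come in pairs of opposite orientation, so that the charge cancels in the deviations we use. This gives $d$ of order $\eps^{-2}$.

With many actions, about $1/\eps$ teams of auditors take turns to control the next state. Each auditor can check $\eps^{-2}\log A$ coordinates. The next state must then deliver many entries of $v$ at once, and we arrange this with a binary tree of states. The tree carries signs, so errors do not accumulate with its depth.

\section{Covering algorithm and MCCE guarantees}
\label{sec:upper}

The equilibrium values are unknown when the data are collected. We therefore collect data that suffice for all continuation values at once. For $w=(w_i)_i\in[0,1]^{N\times S}$, let $G_s(w)$ be the normal-form game with payoffs
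\[
q_i(a)=(1-\gamma)u_i(s,a)+\langle P(\cdot\mid s,a),w_i\rangle .
\]
A law on $\cA$ is a $\delta$-CCE of this game if no player gains more than $\delta$ by switching to a fixed action. A finite list of laws is a \emph{$\delta$-cover} at $s$ if, for every $w$, some mixture of its members is a $\delta$-CCE of $G_s(w)$.

\begin{lemma}[Covers contain an equilibrium]
\label{lem:cover}
Suppose a $\delta$-cover is given at every state. Then there is a law $\sigma$, which at each state is a mixture of the members of the cover, such that $(1-\gamma)g_i^\sigma(s,b)\le\delta$ for all $i,s,b$.
\end{lemma}

One CCE for each point of a grid of values $w$ would give a cover of size exponential in $NS$. Smaller covers exist because only a few players can influence the next state.

\begin{lemma}[Total influence]
\label{lem:influence}
For every state $s$ and every product distribution $x=(x_i)_i$ on $\cA$,
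\[
\sum_{i=1}^N\sum_{b\in A_i}x_i(b)\,h\big(P(\cdot\mid s,(b,x_{-i})),\,P(\cdot\mid s,x)\big)^2\le\log S .
\]
\end{lemma}

Fix a state $s$ and $\delta\le1/5$, and put $\rho=\min\{\delta/H,\,1/(12N)\}$. A \emph{probe} of a product distribution $x$ samples joint actions from $(b,x_{-i})$ for every $i$ and $b$. It returns empirical estimates $\hat u_i(b)$ of $(1-\gamma)u_i(s,(b,x_{-i}))$ and $\hat P_{i,b}$ of $P(\cdot\mid s,(b,x_{-i}))$. The probe is \emph{accurate} if all errors are at most $\rho$, with transitions compared in $\ell_1$. Define
\[
\hat P_i=\sum_bx_i(b)\hat P_{i,b},\qquad h_{i,b}=h(\hat P_{i,b},\hat P_i),\qquad \iota_i=\sum_bx_i(b)h_{i,b}^2 .
\]
We call $\iota_i$ the influence of player $i$.

Algorithm~\ref{alg:run} produces one member of a cover. Version I is meant for few states, version II for few actions, and version III for general games. Set
\[
J=3\log S,\qquad K=J/\delta^2,\qquad T=\lceil\delta^{-2}\log(\kappa A^2)\rceil ,
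\]
where $\kappa=2$ in versions I and II, and $\kappa=4K$ in version III. Versions II and III use vectors $f_{i,b}$ of Euclidean length $h_{i,b}$ and bonuses $\eta_{i,b}$:
\begin{itemize}
\item in version II, $f_{i,b}\in\R^{A_i}$ has entry $h_{i,b}$ at $b$ and zeros elsewhere, and $\eta_{i,b}=0$;
\item in version III, $f_{i,b}=\hat P_{i,b}^{1/2}-\hat P_i^{1/2}\in\R^{\cS}$, with entrywise square roots, and $\eta_{i,b}=h_{i,b}^2$.
\end{itemize}

\begin{algorithm}[t]
\caption{One run at a fixed state}
\label{alg:run}
\begin{algorithmic}[1]
\State Give every player uniform weights on her actions.
\For{$t=1,\dots,T$}
\State Let $C_i$ be the sum of player $i$'s influences in earlier rounds. She is \emph{myopic} if $C_i\le\delta^2T$. In version III she is \emph{guessed} if $C_i>\delta T$. Otherwise she is \emph{active}.
\State If player $i$ has just become active, reset her weights to uniform. In version I, also choose a vector $\bar w_i\in(\delta\Z\cap[0,1])^{\cS}$.
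\State For a guessed player, let $x_{i,t}$ be the point mass at an independent uniform action. For every other player, let $x_{i,t}$ be her normalized weights. Probe $x_t=\bigotimes_ix_{i,t}$.
\State For a myopic player, multiply the weight of $b$ by $\exp(\delta(\hat u_i(b)+h_{i,b}))$.
\State For an active player in version I, multiply it by $\exp(\delta(\hat u_i(b)+\langle\hat P_{i,b},\bar w_i\rangle))$.
\State For an active player in version II or III, draw an independent standard Gaussian vector $\xi_i$, put $\tau_i=\delta/\sqrt{\iota_i+\delta^2}$, and multiply the weight of $b$ by
\[
\exp\big(\delta(\hat u_i(b)+\eta_{i,b})+\tau_i\langle f_{i,b},\xi_i\rangle+\tau_i^2h_{i,b}^2\big).
\]
\EndFor
\State Return $T^{-1}\sum_tx_t$.
\end{algorithmic}
\end{algorithm}

Versions II and III use no continuation values. Nevertheless, each run finds an equilibrium for any given values with a probability that does not decay with $N$.

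\begin{proposition}[One run]
\label{prop:run}
Suppose every probe returns an accurate answer. There is an absolute constant $C_0$ such that, for every $w$, Algorithm~\ref{alg:run} returns a $C_0\delta$-CCE of $G_s(w)$
\begin{enumerate}[label=(\roman*)]
\item in version I, whenever $\|\bar w_i-w_i\|_\infty\le\delta$ for every player who becomes active;
\item in version II, with probability at least $4^{-K}e^{-2AJT}$;
\item in version III, with probability at least $\frac14A^{-2JT/\delta}e^{-8JT}$.
\end{enumerate}
In every run at most $K$ players cease to be myopic.
\end{proposition}

In version I we build a cover by branching over all choices of the vectors $\bar w_i$. In the other versions we repeat the run independently. We then search the mixtures of the covers for an equilibrium, which takes no further samples.

\begin{theorem}[Upper bound]
\label{thm:upper}
For $\eps\in(0,1)$, an $\eps$-MCCE of any stochastic game can be found by a sampling algorithm, and by an uncoupled protocol, at cost $\poly(N,S,A,H,1/\eps)\cdot e^{O(\Lambda)}$, where
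\[
\Lambda=\frac{H^2\log S}{\eps^2}\,\min\left\{S\log\frac{2H}\eps,\quad A\log A,\quad \frac H\eps\log A\,\log\frac{AH\log(2S)}\eps\right\}.
\]
For fixed $S$, $\gamma$ and $\eps$, a sampling algorithm finds one with $\poly(N,A)$ samples and operations, counting exponentials and square roots as single operations.
\end{theorem}

\begin{corollary}[The two-state complexity]
\label{cor:tight}
Fix $\gamma$, and let $n=\min\{N,\eps^{-2}\}$ be sufficiently large. With two states and two actions per player, the optimal cost of finding an $\eps$-MCCE lies between $2^{\Omega(n)}$ and $\poly(N,1/\eps)\,2^{O(n)}$ in both models.
\end{corollary}

In the range of Theorem~\ref{thm:many}, the upper and lower exponents differ by a factor $O(\log(1/\eps)\log(A\log S/\eps))$. The upper bound also applies along a single trajectory if uniform joint actions make the state chain irreducible. To collect a sample at $s$, the players randomize uniformly until $s$ is reached. This multiplies the expected cost by at most one plus the largest expected hitting time.

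\textbf{Challenges and technical overview of the analysis.}
A myopic player replaces the unknown continuation gain of each action by its largest possible value. Her regret is then small for all $w$ at once, as long as her average influence stays below $\delta^2$. By Lemma~\ref{lem:influence} at most $K$ players exceed this level. It remains to guess enough about their values.

Guessing a value vector is too expensive when $S$ is large. Instead we add Gaussian noise to the update. Under a suitable shift of its mean, the noise becomes an unbiased signal of the continuation gains. We choose its variance as large as the regret bound permits. The squared length of the required shift is then proportional to the player's influence, up to an additive $\delta^2$. A second use of Lemma~\ref{lem:influence} bounds the total cost of the change of measure. With many actions, the Gaussian signal misses a remainder whose mean is at most the influence. At most $J/\delta$ players cannot afford this loss, and we guess their actions directly. This last step produces the exponent $\eps^{-3}$.

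\section{The average player and MBCCE}
\label{sec:average}

The exponential factor in Theorem~\ref{thm:upper} is spent on a few players. For the average gap, the cost jumps from polynomial to exponential within a constant factor of accuracy.

\begin{theorem}[Threshold for the average gap]
\label{thm:average}
\emph{(i)} In every stochastic game, a law with average gap at most $\eps+H\sqrt{3S\log S/N}$ can be found with $\poly(N,S,A,H,1/\eps)$ samples and operations.

\emph{(ii)} For every $\gamma$ there is $c>0$ such that, for large $N$, finding a law with average gap at most $c/\sqrt N$ costs at least $2^{cN}$ in both models. This holds with two states and two actions per player.
\end{theorem}

Lemma~\ref{lem:influence} also strengthens what is known about standard learning algorithms. Following \citet{DL26}, let $\mu$ be a joint law of a state and a stationary product profile $\Pi=(\pi_i)_i$. Assume every state has positive probability, and put
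\[
o_i(\mu)=\max_{s,b}\big(\E_{\Pi\sim\mu(\cdot\mid s)}\,g_i^\Pi(s,b)\big)_+,\qquad
\sigma_\mu^s=\E_{\Pi\sim\mu(\cdot\mid s)}\,\Pi(\cdot\mid s).
\]
The obedience condition of MBCCE is that $o_i(\mu)=0$ for all $i$.

\begin{proposition}[From MBCCE to MCCE]
\label{prop:mbcce}
Suppose that, $\mu$-almost surely, $\pi_i(b\mid s)\ge\zeta>0$ for all $i,s,b$. Then
\[
\frac1N\sum_i\Gap_i(\sigma_\mu)\le\frac1N\sum_io_i(\mu)+2H\sqrt{\frac{S\log S}{\zeta N}} .
\]
\end{proposition}

As an application, fix $S$, $A$, $\gamma$ and an initial distribution with full support. Theorem~6.1 of \citet{DL26} associates a law $\mu$ with the first $E$ episodes of projected REINFORCE. Its state probabilities are bounded below, so that theorem gives $\E[N^{-1}\sum_io_i(\mu)]=O(E^{-1/3})$. The exploration schedule gives $\zeta=(E+1)^{-1/3}/A$. After $E=N$ episodes, $\sigma_\mu$ therefore has expected average gap $O(N^{-1/3})$, whatever the payoffs and transitions.

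\section{Conclusions}

Stationary MCCE lies strictly between CCE and Nash equilibrium in the information it requires. At a fixed accuracy its cost is polynomial in the number of players. At accuracy $N^{-1/2}$ its cost is exponential, already with two states. Both facts come from the number of players who can influence the next state at the same time.

Some gaps remain. For two actions and many states, our upper and lower exponents differ by a factor $\log S$. In general games they differ by two logarithms, and we have not optimized the dependence on $\gamma$. Our algorithm also coordinates the players through public randomness and a final search. It would be interesting to know whether simple independent dynamics attain the same dependence on $N$.

\appendix

\section{Proofs for Section~\ref{sec:model}}

\begin{proof}[Proof of Lemma~\ref{lem:onestep}]
Let $P^\beta$ be the transition matrix when player $i$ deviates to $\beta$. The difference $Y=V_i^{\beta,\sigma_{-i}}-V_i^\sigma$ satisfies $Y=g_i^\sigma(\cdot,\beta(\cdot))+\gamma P^\beta Y$. Iteration gives the performance-difference identity
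\[
(1-\gamma)Y(s)=\sum_{s'}\omega(s')\,g_i^\sigma(s',\beta(s')),
\]
where $\omega$ is a probability vector with $\omega(s)\ge1-\gamma$. This proves (i). For (ii), let $\beta$ maximize the one-step gain at every state.
\end{proof}

\section{Proofs for Section~\ref{sec:lower}}

\subsection{Reduction from a fixed-point problem}

We use the following result, rescaled from $[0,1]^d$ to $[-1,1]^d$.

\begin{theorem}[\citealp{GKP21}, Corollary 1.3, concatenation problem]
\label{thm:gkp}
There are constants $L,\delta_0,c_0>0$ such that the following holds for all large even $d$. Let $F:[-1,1]^d\to[-1,1]^d$ be $L$-Lipschitz for the normalized norm $\|\cdot\|$. Alice knows the first $d/2$ coordinate functions of $F$ and Bob knows the others. Any randomized protocol that, for every such $F$, finds $x$ with $\|F(x)-x\|\le\delta_0$ with probability at least $2/3$ uses at least $2^{c_0d}$ bits.
\end{theorem}

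In this appendix $\alpha\le1/4$ is a small constant, depending only on $\gamma$, such that $1/\alpha$ is a power of two. Let $\tilde F_j$ be $F_j$ rounded to the nearest multiple of $\alpha$. Each construction has a distinguished state $0$ and a map $a\mapsto x(a)\in[-1,1]^d$. This map and the transition law do not depend on $F$. Each player's payoff depends on $F$ through at most one function $\tilde F_j(x(a))$. Given $\sigma$, expectations are over $a\sim\sigma^0$ unless stated otherwise, and
\[
v=\E F(x).
\]

\begin{lemma}
\label{lem:reduction}
Suppose that, for every $F$, every acceptable output $\sigma$ satisfies
\begin{equation}
\label{eq:target}
\E\|x-v\|^2\le\delta_0^2/(L+1)^2 .
\end{equation}
Then, for large even $d$, finding an acceptable output costs at least $2^{c_0d/2}$ in both models.
\end{lemma}

\begin{proof}
Let $\bar x=\E x$ and $r^2=\E\|x-v\|^2$. Then $\|\bar x-v\|\le r$ and $\E\|x-\bar x\|^2\le r^2$. Hence $\|F(\bar x)-v\|\le L\,\E\|x-\bar x\|\le Lr$, and $\|F(\bar x)-\bar x\|\le\delta_0$. The point $\bar x$ is computed from $\sigma$ alone.

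Alice and Bob can run an uncoupled protocol at no extra cost, since each payoff function is known to one of them. They can answer a sample by exchanging $\tilde F(x(a))$, which takes $O(d\log(1/\alpha))$ bits. Theorem~\ref{thm:gkp} gives both bounds.
\end{proof}

Our games have payoffs in $[-2,2]$. The map $u\mapsto(u+2)/4$ moves them into $[0,1]$ and divides every deviation gain by four. Below, values and one-step gains refer to the original payoffs, and $\Gap_i$ refers to the rescaled ones. Thus a deviation raises a value by at most $4H\Gap_i(\sigma)$, and this is also the bound in Lemma~\ref{lem:onestep}(ii). Surplus players have constant payoffs and affect nothing, so their gaps are zero.

\subsection{Two states}

Let $M\ge4\sqrt{d/\alpha}$. For each $j\in[d]$ there are $1/\alpha$ reporters and two auditors $(j,\tau)$, where $\tau\in\{-1,1\}$. All actions lie in $\{-1,1\}$. Let $x_j$ be the mean action of the reporters of $j$, and let $z_{j\tau}$ be the action of auditor $(j,\tau)$. Put
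\[
\bar z_j=\avg_\tau z_{j\tau},\qquad Z=\sum_{j,\tau}\tau z_{j\tau},\qquad \theta(Z)=\max\{-1,\min\{1,Z/M\}\}.
\]
Transitions are $P(0\mid0,a)=\frac12+\alpha\theta(Z)$ and $P(0\mid1,a)=\frac12$. State $1$ pays nothing. At state $0$, a reporter of $j$ who plays $y$ receives $y(\bar z_j-x_j)$, and auditor $(j,\tau)$ receives
\[
\tau\tilde F_j(x)-\frac{\gamma\alpha}M\,z_{j\tau}x_j-\gamma\alpha^2\,\tau z_{j\tau}\,\theta(Z).
\]

\begin{lemma}
\label{lem:two}
Every stationary law $\sigma$ of this game satisfies
\[
\E\|x-v\|^2\le12\alpha+\frac{4HM}{\gamma\alpha d}\sum_i\Gap_i(\sigma).
\]
\end{lemma}

\begin{proof}
All one-step gains at state $1$ vanish. Hence $g_i^\sigma(0,b)\le\Gamma_i:=4H\Gap_i(\sigma)$ for every $i$ and $b$.

\emph{Values.} Fix an auditor $i=(j,\tau)$ and write $z=z_{j\tau}$. Her expected payoff $r_i$ at state $0$ is within $2\alpha$ of $\tau v_j$. Subtracting her two Bellman equations shows that $D_i=V_i^\sigma(0)-V_i^\sigma(1)$ satisfies $D_i=r_i+\gamma\alpha D_i\,\E\theta(Z)$. Thus $|D_i|\le2$ and $|D_i-\tau v_j|\le4\alpha$.

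\emph{Auditors.} If she plays $b$, then $x$ is unchanged and $Z$ becomes $Z'=Z+\tau(b-z)$. Put $\Delta=M(\theta(Z')-\theta(Z))$. Since $b\theta(Z')-z\theta(Z)=(b-z)\theta(Z)+b\Delta/M$,
\[
\frac M{\gamma\alpha}\,g_i^\sigma(0,b)=\E\big[D_i\Delta-(b-z)x_j-\alpha M\tau(b-z)\theta(Z)-\alpha\tau b\Delta\big].
\]
The number $\tau\Delta$ lies between $0$ and $b-z$. It equals $b-z$ outside the event $\mathcal B=\{|Z|>M-2\}$. Therefore $D_i\Delta\ge(b-z)v_j-2\cdot\one_{\mathcal B}-8\alpha$, and
\[
\E\big[(b-z)(v_j-x_j)-\alpha M\tau(b-z)\theta(Z)-2\cdot\one_{\mathcal B}\big]\le10\alpha+\frac M{\gamma\alpha}\Gamma_i .
\]
The left side is affine in $b$, so we may take $b=v_j$. Now sum over the $2d$ auditors. Because $\sum_{j,\tau}\tau v_j=0$, the last two terms in the brackets sum to $\alpha MZ\theta(Z)-4d\cdot\one_{\mathcal B}$. This is nonnegative. Indeed, $Z\theta(Z)\ge0$ always, while on $\mathcal B$ we have $|Z|\ge M/2$ and hence $\alpha MZ\theta(Z)\ge\alpha M^2/4\ge4d$. We obtain
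\begin{equation}
\label{eq:aud}
\avg_j\E\big[(v_j-\bar z_j)(v_j-x_j)\big]\le10\alpha+\frac M{2\gamma\alpha d}\sum_{\text{auditors }i}\Gamma_i .
\end{equation}

\emph{Reporters.} A reporter does not affect transitions. Replacing her action $y$ by $b$ moves $x_j$ by at most $2\alpha$. Hence $\E[(b-y)(\bar z_j-x_j)]\le2\alpha+\Gamma_i$. Take $b=v_j$ again and average over all reporters:
\begin{equation}
\label{eq:rep}
\avg_j\E\big[(v_j-x_j)(\bar z_j-x_j)\big]\le2\alpha+\frac\alpha d\sum_{\text{reporters }i}\Gamma_i .
\end{equation}
The left sides of \eqref{eq:aud} and \eqref{eq:rep} add up to $\E\|x-v\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Choose $\alpha$ with $13\alpha\le\delta_0^2/(L+1)^2$. Put $M=\gamma\alpha^3/(8H\eps)$, and let $d$ be the largest even integer not exceeding $\min\{\alpha N/2,\ \alpha M^2/16\}$. Then $d=\Omega(n)$. The game has at most $2d/\alpha\le N$ reporters and auditors. An $\eps$-MCCE has $\sum_i\Gap_i(\sigma)\le2d\eps/\alpha$, so Lemma~\ref{lem:two} gives $\E\|x-v\|^2\le13\alpha$. Lemma~\ref{lem:reduction} now applies. One action moves a transition probability by at most $2\alpha/M=O(\eps)$.
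\end{proof}

\subsection{Many states and actions}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
In Steps 1--4, constants in $O(\cdot)$ depend only on $\gamma$ and not on $\alpha$. Assume $\eps\le\alpha^3$, and put $B=\lfloor\alpha/\eps\rfloor$ and $m=B^2$. Let $k\ge2$ be a power of two and let $\ell\ge1$ be an integer. Both are chosen in Step 5. Index the $d=B^3k\ell$ coordinates by $j=(i,p,q)\in[Bk]\times[m]\times[\ell]$. We view the coordinates with first index $i$ as an $m\times\ell$ matrix, and write $v_i$ for this block of $v$.

\medskip\noindent\emph{Step 1: a linear code.}
Let $\Omega$ be a multiset of at most $(2m)^4$ vectors in $\{-1,1\}^m$ whose coordinates, under a uniform draw, are unbiased and four-wise independent. One bit of each value of a random polynomial of degree at most three, over a binary field with between $m$ and $2m$ elements, gives such a family. For $y\in\R^{[\ell]\times\Omega}$ define the $m\times\ell$ matrix
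\[
X(y)_{pq}=2B\avg_{\omega\in\Omega}\omega_p\,y_{q\omega}.
\]
Bessel's inequality and $m=B^2$ give
\begin{equation}
\label{eq:bessel}
\|X(y)\|\le2\|y\| .
\end{equation}
Moreover, every matrix with entries in $[-1,1]$ equals $X(y)$ for some $y$ with entries in $[-1,1]$. To see this, consider the compact convex set $\{\avg_\omega y_\omega\,\omega:y\in[-1,1]^\Omega\}$. Its support function in a unit direction $\lambda$ is $\avg_\omega|\langle\omega,\lambda\rangle|$. The variable $\langle\omega,\lambda\rangle$ has second moment $1$ and fourth moment at most $3$. By H\"older's inequality its first absolute moment is at least $1/\sqrt3$. So the set contains the Euclidean ball of radius $1/2$. Each column of the given matrix, divided by $2B$, lies in this ball.

\medskip\noindent\emph{Step 2: the game.}
Let $\mathcal T=\{-1+\alpha,-1+3\alpha,\dots,1-\alpha\}$. A \emph{test} is a pair $e=(j,t)$ of a coordinate and a threshold $t\in\mathcal T$. Define $R$ by $2^R=k/\alpha$. There are three kinds of players.
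\begin{itemize}
\item Auditors $i\in[Bk]$ form $B$ teams of size $k$. Auditor $i$ chooses a row $p_i\in[m]$ and signs $z_i\in\{-1,1\}^\ell$. We identify this action with the matrix $\phi_i$ for which $\langle\phi_i,Y\rangle=\avg_qz_{iq}Y_{p_iq}$ for every matrix $Y$.
\item Reporter $(i,q,\omega)$ chooses $y_{iq\omega}\in\alpha\Z\cap[-1,1]$. Put $X_i=X(y_i)$. The point $x$ consists of the entries of the matrices $X_i$, clipped to $[-1,1]$.
\item Relay $(r,e)$, for each test $e$ and $0\le r\le R$, chooses a sign.
\end{itemize}
The states are state $0$, an absorbing sink, and states of levels $R,\dots,0$. A state of level $r$ carries an ordered list of $2^r$ tests. Only the relays $(r,e)$ with $e$ in the list act there. Actions not mentioned below have no effect, and payoffs not mentioned are zero.

\emph{State $0$.} Auditor $i$ receives $-(\gamma/B)\langle\phi_i,X_i\rangle$. Reporter $(i,q,\omega)$ receives
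\[
z_{iq}\,\omega_{p_i}\,y_{iq\omega}-\frac{\sqrt\alpha}B\,y_{iq\omega}^2 .
\]
Relay $(0,(j,t))$ receives $\tilde F_j(x)-t$. Nature selects a team and a column $q$ uniformly. The next state has level $R$. It records the team, $q$, and $(p_i,z_{iq})$ for the members $i$ of the team. Its list consists of the tests $((i,p_i,q),t)$ for these members and all $t\in\mathcal T$, in a fixed order.

\emph{Payoffs at level $R$.} Each member $i$ of the recorded team receives the recorded sign $z_{iq}$ times the average, over $t$, of the actions of the relays $(R,((i,p_i,q),t))$.

\emph{From level $r\ge1$ to level $r-1$.} Nature selects one of the two halves of the list uniformly. The next state carries that half and records the actions just taken by the relays $(r,e)$ for $e$ in it. At that state each such relay receives her recorded action times the current action of relay $(r-1,e)$.

\emph{From level $0$.} If the acting relay plays $1$, the game returns to state $0$ with probability $\alpha$. In all other cases it moves to the sink.

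We keep only the states reachable from state $0$. Call one passage from state $0$ through level $0$ a \emph{lap}. During a lap a player receives at most $3$ in absolute value, and another lap follows with probability at most $\alpha$. Under any policies, the laps after the current one therefore contribute at most $3\alpha/(1-\alpha)\le4\alpha$ in absolute value to any player's value.

\medskip\noindent\emph{Step 3: the relays transmit $v$.}
Let $\sigma$ be an $\eps$-MCCE. Fix a test $e=(j,t)$ with $|v_j-t|\ge2\alpha$, and let $\chi$ be the sign of $v_j-t$. We claim that, at every level-$r$ state whose list contains $e$, relay $(r,e)$ plays $-\chi$ with probability $\pi=O(\alpha)$. The constant does not depend on $r$, so $\pi\le1/4$ when $\alpha$ is small.

Relay $(0,e)$ is paid only at state $0$. Her value there is $\E\tilde F_j(x)-t$ times the expected discounted number of visits, which is at least one. This value has sign $\chi$ and absolute value at least $\alpha$. At a state where she acts, her one-step gain from playing $\chi$ is thus at least $\gamma\alpha^2\pi\ge0$. At all other states her gains are zero. Lemma~\ref{lem:onestep}(ii) gives $\gamma\alpha^2\pi\le4H\eps$, and $\pi=O(\alpha)$.

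Let $r\ge1$ and assume the claim at level $r-1$. Start at a state where relay $(r,e)$ acts, and let her always play $\chi$. In the current lap she is paid only at the next state, and only if the selected half contains $e$. If her recommendation was $\chi$, the deviation changes neither that state nor that payment. If it was $-\chi$ and the half contains $e$, her expected payment rises from at most $-1/2$ to at least $1/2$. Allowing for later laps, we get $\gamma\pi/2-8\alpha\le4H\eps$. This proves the claim.

For each $j$, at most two thresholds have $|v_j-t|<2\alpha$. Also, the average over $t\in\mathcal T$ of the sign of $v_j-t$ is $v_j+O(\alpha)$. Hence, at every level-$R$ state that records her team, auditor $i$ has value
\begin{equation}
\label{eq:topvalue}
z_{iq}\,v_{(i,p_i,q)}+O(\alpha).
\end{equation}

\medskip\noindent\emph{Step 4: the report is close to $v$.}
Auditors and reporters act only at state $0$, so their one-step gains are at most $4H\eps\le4H\alpha/B$. Auditor $i$ affects the next state only when her team is selected, which has probability $1/B$. By \eqref{eq:topvalue}, her gain from the action $\phi^*$ is $(\gamma/B)\big(\E\langle\phi^*-\phi_i,v_i-X_i\rangle+O(\alpha)\big)$. So, for every $\phi^*$ in the convex hull of her actions,
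\begin{equation}
\label{eq:aud2}
\E\langle\phi^*-\phi_i,\,v_i-X_i\rangle\le O(\alpha).
\end{equation}

Next fix $y^*$ with entries in $[-1,1]$. Reporter $(i,q,\omega)$ does not affect transitions. She can mix two adjacent actions to obtain mean $y^*_{q\omega}$ and variance at most $\alpha^2$. Average the gains from these deviations over $(q,\omega)$ and multiply by $2B$:
\begin{equation}
\label{eq:rep2}
\E\langle\phi_i,\,X(y^*)-X_i\rangle+2\sqrt\alpha\,\big(\E\|y_i\|^2-\|y^*\|^2\big)\le O(\alpha).
\end{equation}

We add \eqref{eq:aud2} and \eqref{eq:rep2} for two choices of deviations. First, use Step 1 to choose $y^*$ with $X(y^*)=v_i$. This gives $\langle\phi^*,v_i-\E X_i\rangle\le O(\sqrt\alpha)$. Let $\phi^*$ pick a uniform row and match the signs of $v_i-\E X_i$ in that row. It follows that the mean absolute entry of $v_i-\E X_i$ is $O(\sqrt\alpha)$.

Second, take $\phi^*=\E\phi_i$ and $y^*=\E y_i$. The bilinear terms cancel, leaving $\E\|y_i-\E y_i\|^2=O(\sqrt\alpha)$. By \eqref{eq:bessel}, $\E\|X_i-\E X_i\|=O(\alpha^{1/4})$.

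Thus the expected mean absolute entry of $X_i-v_i$ is $O(\alpha^{1/4})$. Clipping does not increase it, and the entries of $x-v$ are bounded by two. Therefore $\E\|x-v\|^2=O(\alpha^{1/4})$. We fix $\alpha$ small enough that \eqref{eq:target} holds.

\medskip\noindent\emph{Step 5: parameters.}
There are $B\ell(2m)^k$ states of level $R$. Repeated halving of a list gives fewer than $2k/\alpha$ sublists, and each has at most $2^{k/\alpha}$ possible records. So the game has at most $\ell B^{C_1k}$ states, where $C_1$ depends only on $\alpha$.

Take $\ell=\lfloor\log_2(A/m)\rfloor$. Since $A\ge\eps^{-3}$, we have $\ell\ge\frac13\log_2A$, and every player has at most $A$ actions. Let $k$ be the largest power of two with $B^{C_1k}\le\sqrt S$. For large $C$, the assumption on $S$ gives $\ell\le\sqrt S$ and $k\ge2$. Then the game has at most $S$ states, and $k\ge\log S/(4C_1\log(1/\eps))$. The number of players is at most $Bk+Bk\ell(2m)^4+(R+1)d/\alpha$, which is at most $N$ for large $C$. Finally,
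\[
d=B^3k\ell=\Omega\left(\frac{\log S\,\log A}{\eps^3\log(1/\eps)}\right),
\]
and Lemma~\ref{lem:reduction} completes the proof.
\end{proof}

\section{Proofs for Section~\ref{sec:upper}}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Put $w(\sigma)=\gamma(1-\gamma)V^\sigma$. This is continuous in $\sigma$, and $G_s(w(\sigma))$ has payoffs $(1-\gamma)Q_i^\sigma(s,\cdot)$. Let $\mathcal K$ be the product of the convex hulls of the covers. Map $\sigma\in\mathcal K$ to the set of $\sigma'\in\mathcal K$ that form a $\delta$-CCE of $G_s(w(\sigma))$ at every $s$. These sets are nonempty and convex, and the graph is closed. Kakutani's theorem gives a fixed point, which is the required law.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:influence}]
Draw $a\sim x$ and $s'\sim P(\cdot\mid s,a)$. By \eqref{eq:hellinger}, the $i$th term is at most the mutual information $I(a_i;s')$. Since the actions are independent, $I(a_i;s')\le I(a_i;s'\mid a_1,\dots,a_{i-1})$. By the chain rule the sum is at most $I(a;s')\le\log S$.
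\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:run}]
\emph{Step 1: counting influential players.}
By \eqref{eq:hellinger} and the triangle inequality, $h_{i,b}$ exceeds the corresponding true distance by at most $2\sqrt\rho$. Lemma~\ref{lem:influence} gives, in every round,
\begin{equation}
\label{eq:budget}
\sum_i\iota_i\le2\log S+8N\rho\le J .
\end{equation}
Hence at most $K$ players cease to be myopic, and at most $J/\delta$ are ever guessed. We will also use $\iota_i\le2$ and $\delta^2T\ge\log(\kappa A^2)\ge1$.

Fix $w$. Player $i$'s regret against $b$ in round $t$ is $q_i(b,x_{-i,t})-q_i(x_t)$. The output is an $O(\delta)$-CCE if, for every $i$ and $b$, these regrets sum to at most $O(\delta T)$. We treat myopic, active and guessed rounds separately, and omit the indices $i,t$ when they are clear. Put
\[
c(b)=\langle\hat P_b-\hat P,\,w_i\rangle .
\]
Then $\langle x,c\rangle=0$ and $|c(b)|\le\min\{1,h_b\}$. The regret in a round is within $4\rho\le4\delta$ of the \emph{estimated regret} $(\hat u+c)(b)-\langle x,\hat u+c\rangle$.

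We use the standard bound for exponential weights \citep[Theorem~2.2]{CL06}. With uniform initial weights, step $\delta$ and gains in $[0,3]$, the regret over at most $T$ rounds is at most $\delta^{-1}\log A+9\delta T/8\le3\delta T$.

\medskip\noindent\emph{Step 2: myopic rounds and version I.}
By Cauchy--Schwarz, $\langle x,h\rangle\le\sqrt\iota$. So the estimated regret in a myopic round is at most $(\hat u+h)(b)-\langle x,\hat u+h\rangle+\sqrt\iota$. Its sum over the myopic rounds is at most
\begin{equation}
\label{eq:myopic}
3\delta T+\Big(T\sum_{\text{myopic }t}\iota_t\Big)^{1/2}.
\end{equation}
The inner sum is at most $\delta^2T+2\le3\delta^2T$, so \eqref{eq:myopic} is at most $5\delta T$.

In version I, an active player's gains are within $\delta$ of $\hat u(b)+\langle\hat P_b,w_i\rangle$. Her estimated regret over the active rounds is therefore at most $5\delta T$. This proves (i).

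\medskip\noindent\emph{Step 3: a guided run.}
In versions II and III, each active round has a vector $\lambda$ with
\begin{equation}
\label{eq:factor}
0\le c(b)-\langle f_b,\lambda\rangle\le\eta_b\quad\text{for all }b,\qquad\|\lambda\|_2^2\le D .
\end{equation}
In version II take $\lambda_b=c(b)/h_b$, with $0/0=0$, and $D=A$. In version III take $\lambda(s')=2\hat P(s')^{1/2}w_i(s')$ and $D=4$. In that case \eqref{eq:factor} follows from the entrywise identity $\hat P_b-\hat P=2\hat P^{1/2}f_b+f_b^2$.

Let $\bbP$ be the law of the run. Define a second law $\bbP_w$, used only in the analysis, by two changes.
\begin{itemize}
\item An active player's vector is $\xi=\delta\lambda/\tau+\xi'$, where $\xi'$ is an independent standard Gaussian vector.
\item A guessed player draws her action, independently of the other current draws, from exponential weights with step $\delta$. These weights start uniform in her first guessed round and are updated with the exact gains $q_i(\cdot,x_{-i,t})$.
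\end{itemize}
The conditional law of each probe is unchanged.

\medskip\noindent\emph{Step 4: active rounds under $\bbP_w$.}
Put $G(b)=\hat u(b)+\eta_b+\langle f_b,\lambda\rangle$ and $\bar G=\langle x,G\rangle$. By \eqref{eq:factor},
\begin{equation}
\label{eq:sandwich}
\hat u+c\le G\le\hat u+c+\eta ,
\end{equation}
so $G(b)\in[-1,4]$. The weight of $b$ is multiplied by $\exp(\delta G(b)+\zeta_b+\nu_b^2)$, where $\zeta_b=\tau\langle f_b,\xi'\rangle$ is a centered Gaussian with standard deviation $\nu_b=\tau h_b$. The choice of $\tau$ gives $\nu_b^2\le2$ and $\sum_bx(b)\nu_b^2\le\delta^2$.

Let $R(b)$ be the sum of $G(b)-\bar G$ over the player's active rounds so far. Put $Y(b)=e^{\delta R(b)}/x(b)$, where $x$ denotes her normalized weights after those rounds. One more active round multiplies $Y(b)$ by
\[
\sum_{b'}x(b')\exp\big(\delta(G(b')-\bar G)+\zeta_{b'}-\zeta_b+\nu_{b'}^2-\nu_b^2\big).
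\]
The variance of $\zeta_{b'}-\zeta_b$ is at most $2\nu_{b'}^2+2\nu_b^2$. Given the history through the current probe, the factor thus has expectation at most
\[
\sum_{b'}x(b')\exp\big(\delta(G(b')-\bar G)+2\nu_{b'}^2\big)\le1+25\delta^2+74\delta^2\le e^{100\delta^2}.
\]
Here we used $e^{y+z}\le1+y+y^2+37z$ for $|y|\le1$ and $0\le z\le4$.

Let $n_i$ count the player's active rounds so far, and define
\[
M_i=|A_i|^{-2}\,e^{-100\delta^2n_i}\sum_bY(b).
\]
Set $M_i=1$ before she becomes active, and freeze it after her last active round. Then $M_i$ is a nonnegative supermartingale that starts at one. If its final value is below $\kappa$, then $x(b)\le1$ gives $\delta R(b)\le\log(\kappa A^2)+100\delta^2T$. Thus $R(b)\le101\delta T$ for all $b$.

By \eqref{eq:sandwich}, her estimated regret over the active rounds is at most $R(b)$ plus the sum of $\langle x,\eta\rangle$ over these rounds. That sum is zero in version II. In version III it is a sum of influences and is at most $\delta T+2$. So $M_i<\kappa$ implies regret $O(\delta T)$ over the active rounds.

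\medskip\noindent\emph{Step 5: success under $\bbP_w$.}
Let $\mathcal E$ be the event that the output is a $C_0\delta$-CCE of $G_s(w)$, for a large absolute constant $C_0$.

In version II, $\kappa=2$. Given the history through a probe, the updates of the processes $M_i$ are independent across players. The function $(2-M)_+$ is convex and nonincreasing. Hence $\prod_i(2-M_i)_+$ is a submartingale that starts at one. Players who remain myopic contribute a factor one, so the product never exceeds $2^K$. Its final value is positive only if every $M_i$ is below two. It follows that $\bbP_w(\mathcal E)\ge2^{-K}$.

In version III, $\kappa=4K$, and we must also treat guessed rounds. The regret in those rounds is at most $3\delta T+U_i$, where $U_i$ sums the expected gain under the player's exponential weights minus the gain of her drawn action. Each term of $U_i$ lies in $[-2,2]$ and has mean zero given the past and the other current draws. Let $n_i'$ count her guessed rounds. By Hoeffding's lemma, $M_i'=\exp(\delta U_i-2\delta^2n_i')$ is a supermartingale that starts at one. If its final value is below $\kappa$, then $U_i\le3\delta T$.

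Both $M_i$ and $M_i'$ equal one unless player $i$ ceases to be myopic. By Markov's inequality, each ends at or above $\kappa$ with probability at most $\kappa^{-1}\bbP_w(i\text{ ceases to be myopic})$. Summing over players bounds the failure probability by $2K/\kappa$. Thus $\bbP_w(\mathcal E)\ge1/2$.

\medskip\noindent\emph{Step 6: change of measure.}
The density of $\bbP_w$ with respect to $\bbP$ is a product $\mathcal L_1\mathcal L_2$. The first factor comes from the Gaussian vectors and the second from the guessed actions. We have $\mathcal L_2=1$ in version II. In version III there are at most $JT/\delta$ guessed actions, so $\mathcal L_2\le A^{JT/\delta}$.

Shifting a standard Gaussian vector by $\delta\lambda/\tau$ gives a density with second moment
\[
\exp(\delta^2\|\lambda\|_2^2/\tau^2)\le\exp(D(\iota+\delta^2)).
\]
By \eqref{eq:budget}, the exponents of the active players in one round sum to at most $D(J+K\delta^2)=2DJ$. Conditioning round by round gives $\E_{\bbP}\mathcal L_1^2\le e^{2DJT}$. Finally, Cauchy--Schwarz gives $\bbP_w(\mathcal E)^2\le\bbP(\mathcal E)\,\E_{\bbP}[\mathcal L_1^2\mathcal L_2^2]$. This proves (ii) and (iii).
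\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $\delta=\eps/(CH)$ for a large absolute constant $C$. We first analyze an idealized algorithm in which every inaccurate probe is replaced by exact values.

\emph{Building the covers.} The grid $\delta\Z\cap[0,1]$ has at most $2/\delta$ points. In version I, branch over all choices of $\bar w_i$ whenever a player becomes active. The resulting tree has at most $(2/\delta)^{SK}$ leaves. By Proposition~\ref{prop:run}(i), their outputs form a $C_0\delta$-cover.

In versions II and III, let $p$ be the probability bound in Proposition~\ref{prop:run}. Make
\[
\big\lceil p^{-1}\big(NS\log(2/\delta)+\log(6S)\big)\big\rceil
\]
independent runs at each state. By a union bound, with probability at least $5/6$ there is a successful run for every state and every grid point $w$. Rounding $w$ to the grid changes deviation gains by at most $2\delta$. So the outputs form $(C_0+2)\delta$-covers.

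Substituting $J$, $K$ and $T$ gives the three terms in $\Lambda$. With the best version, each cover has at most $\poly(N,S,1/\delta)\,e^{O(\Lambda)}$ members.

\emph{Selecting a mixture.} Let $\sigma$ be a mixture of the covers. Its payoffs and transitions, with or without a unilateral deviation, are averages of probed quantities. For each player $i$ we therefore have estimates, each within $\rho$, of her payoffs multiplied by $1-\gamma$ and of the transition rows. Let $\hat W_i$ solve her estimated Bellman equation under $\sigma$, and let $W_i=(1-\gamma)V_i^\sigma\in[0,1]^{\cS}$. Subtracting the two equations gives
\[
\|\hat W_i-W_i\|_\infty\le2\rho+\gamma\|\hat W_i-W_i\|_\infty ,
\]
so this error is at most $2H\rho\le2\delta$. Hence every $(1-\gamma)g_i^\sigma(s,b)$ is estimated within $6\delta$, for all mixtures at once. The same calculation shows that changing the mixture weights by $\delta/H$ in $\ell_1$ at each state changes these quantities by at most $6\delta$.

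The algorithm searches a $(\delta/H)$-net of mixture weights and returns a point that minimizes the largest estimated gain. By Lemma~\ref{lem:cover}, the output satisfies $(1-\gamma)g_i^\sigma(s,b)\le O(\delta)$ for all $i,s,b$. By Lemma~\ref{lem:onestep}(i), it is an $\eps$-MCCE when $C$ is large.

\emph{Cost.} Let $n_{\rm pr}$ be the resulting bound on the number of probes. The actual algorithm stops if it would exceed this bound. It uses $O(\rho^{-2}(S+\log(NAn_{\rm pr})))$ samples for each pair $(i,b)$ in each probe. By Hoeffding's inequality and a union bound over subsets of $\cS$, all errors are at most $\rho/2$ with probability at least $5/6$. On this event the actual and idealized algorithms agree. This gives success probability $2/3$ at the stated cost.

An uncoupled protocol uses the public coins for all random draws, including next states. Each player broadcasts her payoff in each sample, rounded to within $\rho/2$. The probes remain accurate, and each sample costs $O(N\log(1/\rho))$ bits.

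Finally, in version I the sizes of the covers and of the net are bounded in terms of $S$, $\gamma$ and $\eps$. Each run, and the evaluation of each point of the net, takes $\poly(N,A)$ operations when these three parameters are fixed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
Theorem~\ref{thm:two} gives the lower bound. Theorem~\ref{thm:upper} gives the upper bound with exponent $O(\eps^{-2})$. For exponent $O(N)$, note that the list of all $2^N$ joint actions is a $0$-cover. Probe each of them and select a mixture as above.
\end{proof}

\section{Proofs for Section~\ref{sec:average}}

\begin{proof}[Proof of Theorem~\ref{thm:average}]
(i) Put $\delta=\eps/(7H)$ and $\kappa=2$. Run Algorithm~\ref{alg:run} once at each state, keeping every player myopic in all rounds. Let $\sigma^s$ be the output, and let $\bar\iota_i^{\,s}$ be player $i$'s average influence in that run. With polynomially many samples, all probes are accurate with probability at least $2/3$. The bound \eqref{eq:myopic} holds for every $w$, and in particular for $w=\gamma(1-\gamma)V^\sigma$. Lemma~\ref{lem:onestep}(i) then gives
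\[
\Gap_i(\sigma)\le H\Big(7\delta+\big(\textstyle\sum_s\bar\iota_i^{\,s}\big)^{1/2}\Big).
\]
By \eqref{eq:budget}, $\sum_{i,s}\bar\iota_i^{\,s}\le3S\log S$. Average over players and apply Jensen's inequality.

(ii) Take $\alpha$ as in the proof of Theorem~\ref{thm:two}. Let $d$ be the largest even integer not exceeding $\alpha N/2$, and put $M=4\sqrt N$. For large $N$ we have $d\ge\alpha N/4$. If the average gap is at most $\gamma\alpha^3/(64H\sqrt N)$, then Lemma~\ref{lem:two} gives $\E\|x-v\|^2\le13\alpha$. Lemma~\ref{lem:reduction} proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mbcce}]
As in Section~9 of \citet{DL26}, the Bellman equations give
\[
g_i^{\sigma_\mu}(s,b)=\E_{\Pi\sim\mu(\cdot\mid s)}\Big[g_i^\Pi(s,b)+\gamma\big\langle P(\cdot\mid s,(b,\Pi_{-i}))-P(\cdot\mid s,\Pi),\ V_i^{\sigma_\mu}-V_i^\Pi\big\rangle\Big].
\]
Let $I_i(s,\Pi)$ be the $i$th term in Lemma~\ref{lem:influence} for $x=\Pi(\cdot\mid s)$. Since $\pi_i(b\mid s)\ge\zeta$, the two transition rows have Hellinger distance at most $(I_i(s,\Pi)/\zeta)^{1/2}$. The entries of the value difference lie in $[-H,H]$. By \eqref{eq:hellinger}, Lemma~\ref{lem:onestep}(i) and Jensen's inequality,
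\[
\Gap_i(\sigma_\mu)\le o_i(\mu)+2H\Big(\zeta^{-1}\sum_s\E_{\Pi\sim\mu(\cdot\mid s)}I_i(s,\Pi)\Big)^{1/2}.
\]
Average over players, apply Jensen's inequality again, and use $\sum_iI_i(s,\Pi)\le\log S$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem[Al-Najjar and Smorodinsky(2000)]{AS00}
N.~Al-Najjar and R.~Smorodinsky. Pivotal players and the characterization of influence. \emph{Journal of Economic Theory}, 92(2), 2000.

\bibitem[Anagnostides et~al.(2026)]{ADFGSZ26}
I.~Anagnostides, C.~Daskalakis, G.~Farina, N.~Golowich, T.~Sandholm, and B.~H. Zhang. Normal-form correlation in Markov games. arXiv:2610.03621, 2026.

\bibitem[Auer et~al.(2002)]{ACFS02}
P.~Auer, N.~Cesa-Bianchi, Y.~Freund, and R.~Schapire. The nonstochastic multiarmed bandit problem. \emph{SIAM Journal on Computing}, 32(1), 2002.

\bibitem[Babichenko(2016)]{Bab16}
Y.~Babichenko. Query complexity of approximate Nash equilibria. \emph{Journal of the ACM}, 63(4), 2016.

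\bibitem[Babichenko and Rubinstein(2017)]{BR17}
Y.~Babichenko and A.~Rubinstein. Communication complexity of approximate Nash equilibria. In \emph{STOC}, 2017.

\bibitem[Cesa-Bianchi and Lugosi(2006)]{CL06}
N.~Cesa-Bianchi and G.~Lugosi. \emph{Prediction, Learning, and Games}. Cambridge University Press, 2006.

\bibitem[Cesa-Bianchi et~al.(2005)]{CLS05}
N.~Cesa-Bianchi, G.~Lugosi, and G.~Stoltz. Minimizing regret with label efficient prediction. \emph{IEEE Transactions on Information Theory}, 51(6), 2005.

\bibitem[D'Andrea and Light(2026)]{DL26}
M.~D'Andrea and B.~Light. Equilibrium in multi-agent reinforcement learning. arXiv:2608.22840, 2026.

\bibitem[Daskalakis et~al.(2023)]{DGZ23}
C.~Daskalakis, N.~Golowich, and K.~Zhang. The complexity of Markov equilibrium in stochastic games. In \emph{COLT}, 2023.

\bibitem[Farina et~al.(2026)]{FKPP26}
G.~Farina, A.~Kontogiannis, I.~Panageas, and V.~Pollatos. The complexity of computing coarse correlated equilibria in Markov games with a single controller. arXiv:2607.10897, 2026.

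\bibitem[Foster et~al.(2023)]{FGK23}
D.~Foster, N.~Golowich, and S.~Kakade. Hardness of independent learning and sparse equilibrium computation in Markov games. In \emph{ICML}, 2023.

\bibitem[Fudenberg et~al.(1998)]{FLP98}
D.~Fudenberg, D.~Levine, and W.~Pesendorfer. When are nonanonymous players negligible? \emph{Journal of Economic Theory}, 79(1), 1998.

\bibitem[Ganor et~al.(2021)]{GKP21}
A.~Ganor, Karthik~C.~S., and D.~P\'alv\"olgyi. On communication complexity of fixed point computation. \emph{ACM Transactions on Economics and Computation}, 9(4), 2021. arXiv:1909.10958.

\bibitem[Goldberg and Roth(2016)]{GR16}
P.~Goldberg and A.~Roth. Bounds for the query complexity of approximate equilibria. \emph{ACM Transactions on Economics and Computation}, 4(4), 2016.

\bibitem[Hart and Mansour(2010)]{HM10}
S.~Hart and Y.~Mansour. How long to equilibrium? The communication complexity of uncoupled equilibrium procedures. \emph{Games and Economic Behavior}, 69(1), 2010.

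\bibitem[Jin et~al.(2024)]{JLWY24}
C.~Jin, Q.~Liu, Y.~Wang, and T.~Yu. V-learning: a simple, efficient, decentralized algorithm for multiagent reinforcement learning. \emph{Mathematics of Operations Research}, 49(4), 2024.

\bibitem[Jin et~al.(2023)]{JMS23}
Y.~Jin, V.~Muthukumar, and A.~Sidford. The complexity of infinite-horizon general-sum stochastic games. In \emph{ITCS}, 2023.

\bibitem[Li et~al.(2022)]{LCWC22}
G.~Li, Y.~Chi, Y.~Wei, and Y.~Chen. Minimax-optimal multi-agent RL in Markov games with a generative model. In \emph{NeurIPS}, 2022.

\bibitem[Mao and Ba\c{s}ar(2023)]{MB23}
W.~Mao and T.~Ba\c{s}ar. Provably efficient reinforcement learning in decentralized general-sum Markov games. \emph{Dynamic Games and Applications}, 13, 2023.

\bibitem[Roughgarden and Weinstein(2016)]{RW16}
T.~Roughgarden and O.~Weinstein. On the communication complexity of approximate fixed points. In \emph{FOCS}, 2016.

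\bibitem[Rubinstein(2016)]{Rub16}
A.~Rubinstein. Settling the complexity of computing approximate two-player Nash equilibria. In \emph{FOCS}, 2016.

\bibitem[Song et~al.(2022)]{SMB22}
Z.~Song, S.~Mei, and Y.~Bai. When can we learn general-sum Markov games with a large number of players sample-efficiently? In \emph{ICLR}, 2022.

\bibitem[Sugaya and Wolitzky(2026)]{SW26}
T.~Sugaya and A.~Wolitzky. Repeated games with many players. Manuscript, April 2026.

\end{thebibliography}

\end{document}
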